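\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Hilb}{Hilb}
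\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Dual-generic initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a monomial order and a homogeneous ideal $I$ of a polynomial ring over an arbitrary field we attach a strongly stable ideal $\gin_*(I)$, which in characteristic zero is the generic initial ideal. Like the zero-generic initial ideal of Caviglia and Sbarra, it preserves the Hilbert function, satisfies the Crystallization Principle and, for the reverse lexicographic order, preserves the extremal Betti numbers. In addition, it bounds all the graded Betti numbers of $I$, not only those of homological degree $0$ and $1$. For the reverse lexicographic order it also commutes with general linear sections, which the zero-generic initial ideal does not. As a consequence, the possible Hilbert functions of the successive general linear sections of an ideal do not depend on the field, and theorems of Conca, of Conca, Herzog and Hibi, and of Murai hold in every characteristic.
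\end{abstract}

\maketitle

\section*{Introduction and Notation}

Over a field of characteristic zero, many questions about a homogeneous ideal can be reduced to combinatorics by passing to its generic initial ideal. This ideal is strongly stable, so its minimal free resolution is known \cite{ElKe}, and its graded Betti numbers bound those of the original ideal. For the reverse lexicographic order it also keeps track of the regularity, of the extremal Betti numbers and of all general linear sections, cf. \cite{BaSt}, \cite{BaChPo}, \cite{Gr}. In characteristic $p>0$ a generic initial ideal is only Borel-fixed. It need not be stable, and its Betti numbers may change when its generators are read over another field \cite{CaKu}.

Caviglia and Sbarra \cite{CaSb} proposed a substitute. Their zero-generic initial ideal $\gin_0(I)$ is obtained by reading $\gin(I)$ over $\QQ$ and taking a second generic initial ideal there. It is strongly stable, it satisfies Green's Crystallization Principle and, for the reverse lexicographic order, it has the extremal Betti numbers of $I$. It has been used, for instance, in \cite{CaLiMe}. Two features of the characteristic zero theory are missing from \cite{CaSb}. The inequality $\beta_{ij}(I)\le\beta_{ij}(\gin_0(I))$ is obtained for $i=0,1$ and at the corners of the Betti table, and the other cases are left as a question \cite[Proposition 2.2, Remark 2.3]{CaSb}. Moreover, the construction does not commute with general linear sections, and it gives only a lower bound for their regularity \cite[Example 2.14, Theorem 2.20]{CaSb}. Another way to reach a strongly stable ideal is to alternate distractions and initial ideals, as in \cite{Pa}. This bounds all Betti numbers, but a distraction may change the Hilbert functions of the general linear sections.

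In this paper we construct a substitute which has both of the missing features. As in \cite{CaSb}, we take a second generic initial ideal over $\QQ$, but we take it in a different polynomial ring.\vspace{.2cm}

Let $A=A_\KK=\KK[X_1,\dots,X_n]$ be standard graded, with graded maximal ideal $\mm$. None of our invariants changes under field extension, so we assume that $\KK$ is infinite. All monomial orders satisfy $X_1>\dots>X_n$. We write $\gin(I)$ for the generic initial ideal with respect to a fixed monomial order $\tau$, and $\Gin(I)$ when $\tau$ is the reverse lexicographic order. For $1\le k\le n$ we let $A_{[k]}=\KK[X_1,\dots,X_k]$, and for a monomial ideal $J$ we let $J_{[k]}=J\cap A_{[k]}$. By $J_\QQ$ we mean the ideal of $A_\QQ$ with the same monomial generators as $J$. For a monomial $u\ne1$, $m(u)$ is the largest index of a variable dividing $u$. Finally, $I^{\sat}=I:\mm^\infty$.

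For $d\ge1$ let $S_d=\QQ[Y_1,\dots,Y_d]$. To a monomial $u=X_{j_1}\cdots X_{j_d}$, with $j_1\le\dots\le j_d$, we associate
\[
u^*=Y_1^{j_1-1}Y_2^{j_2-j_1}\cdots Y_d^{j_d-j_{d-1}}\in S_d .
\]
If $J\subseteq A$ is Borel-fixed, the monomials of $S_d$ which are \emph{not} of the form $u^*$ with $u\in J_d$ span an ideal $J^{(d)}$ of $S_d$, see Lemma \ref{dictionary}.

\begin{definition*}
For a Borel-fixed ideal $J$, let $J^\sigma$ be the graded subspace of $A$ which agrees with $J$ in degree $0$ and is spanned, in each degree $d\ge1$, by the monomials $u$ such that $u^*\notin\Gin(J^{(d)})$. The \emph{dual-generic initial ideal} of a homogeneous ideal $I$ is
\[
\gin_*(I):=\gin(I)^\sigma .
\]
For the reverse lexicographic order we denote it by $\Gin_*(I)$.
\end{definition*}

\begin{theorem*}
Let $\KK$ have any characteristic and let $I$ be a proper homogeneous ideal of $A$.
\begin{enumerate}
\item $\gin_*(I)$ is a strongly stable ideal with the Hilbert function of $I$. It equals $\gin(I)$ if $\chara\KK=0$.
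\item $\beta_{ij}(I)\le\beta_{ij}(\Gin_*(I))\le\beta_{ij}(\gin_*(I))$ for all $i$ and $j$.
\item The local cohomology modules of $A/\gin_*(I)$ and of $A/\gin(I)$ have the same Hilbert functions. The ideals $I$ and $\Gin_*(I)$ have the same extremal Betti numbers.
\item $\Gin_*(I^{\sat})=\Gin_*(I)^{\sat}$, and $\Gin_*(\bar I)=\Gin_*(I)_{[k]}$ for a general restriction $\bar I$ of $I$ to $A_{[k]}$.
\item $\gin_*(I)$ satisfies the Crystallization Principle.
\item If $\beta_i(I)=\beta_i(\gin_*(I))$ for some $i$, then $\beta_r(I)=\beta_r(\gin_*(I))$ for all $r\ge i$.
\end{enumerate}
\end{theorem*}

The first bound in (ii) is optimal in the following sense: every construction which satisfies (i) and commutes with general restrictions gives the same Betti table as $\Gin_*$, see Remark \ref{optimal}.

The correspondence $u\mapsto u^*$ and its properties in a fixed degree are due to Herzog, Sharifan and Varbaro \cite{HeShVa}. They combine it with lex-segment ideals of $S_d$ to recover Murai's description \cite{Mu} of the Betti numbers of ideals with a linear resolution. What is new here is that, if generic initial ideals are used instead, the spaces obtained in the various degrees fit together into an ideal, and that the resulting operation commutes with restriction and saturation. This is Theorem \ref{sigma}. In Section \ref{properties} we combine it with the generic annihilator numbers of Conca, Herzog and Hibi \cite{CoHeHi}, and we prove the Main Theorem in Proposition \ref{PRO} and Theorems \ref{restr}, \ref{crys} and \ref{rigid}. Section \ref{applications} contains two applications and a comparison with $\gin_0$.

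We stress that $\gin_*(I)$ and $\gin_0(I)$ are different ideals, and that we do not settle the question of \cite[Remark 2.3]{CaSb} for $\gin_0$ itself. For that question we obtain only a partial result: the inequality holds when $j\le5p$ or $i\ge n-2$, see Proposition \ref{lowdegree}.

\section{Borel-fixed ideals and duality}\label{duality}

In this section we study the operation $J\mapsto J^\sigma$, and we recall how Betti numbers are bounded by the Hilbert functions of linear sections.

A monomial ideal $J$ is \emph{strongly stable} if $uX_i/X_j\in J$ whenever $u\in J$ is a monomial, $X_j$ divides $u$ and $i<j$. It is \emph{stable} if this holds for $j=m(u)$. The same terms are used for sets of monomials of one degree. A \emph{Borel substitution} is an invertible substitution $X_j\mapsto\sum_{i\le j}c_{ij}X_i$, and an ideal is \emph{Borel-fixed} if it is invariant under all of these. Generic initial ideals and strongly stable ideals are Borel-fixed. A Borel-fixed ideal $J$ is monomial and has the following properties \cite[Theorem 15.23, Proposition 15.24]{Ei}.
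\begin{itemize}
\item[(B1)] If $u\in J$ is a monomial in which $X_j$ has exponent $a$, if $i<j$, and if $\binom ac\neq0$ in $\KK$, then $u(X_i/X_j)^c\in J$. In particular this holds for $c=a$.
\item[(B2)] $J^{\sat}=J:X_n^\infty$.
\end{itemize}

We also need three standard facts about homogeneous ideals $T,T'$ of $S_d$, where $Y_1>\dots>Y_d$.
\begin{itemize}
\item[(G1)] $\Gin(T)$ is strongly stable and has the Hilbert function of $T$. It equals $T$ if $T$ is strongly stable.
\item[(G2)] If $T_e\subseteq T'_e$, then $\Gin(T)_e\subseteq\Gin(T')_e$.
\item[(G3)] $\Gin(TS_{d+1})=\Gin(T)S_{d+1}$.
\end{itemize}
To see (G3), write a general substitution as a general Borel substitution followed by one of the form $Y_r\mapsto Y_r+\sum_{s>r}c_{rs}Y_s$. The latter does not change initial terms. Hence generic initial ideals, for any monomial order, can be computed with general Borel substitutions. A general Borel substitution of $S_{d+1}$ restricts to a general one of $S_d$, and (G3) follows.

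The map $u\mapsto u^*$ is a bijection from the monomials of $A_d$ to the monomials of $S_d$ of degree less than $n$. Directly from its definition,
\begin{equation}\label{degree}
\deg u^*=m(u)-1,\qquad\text{and}\qquad (uX_k)^*=u^*\,Y_{d+1}^{\,k-m(u)}\quad\text{for }k\ge m(u).
\end{equation}
The next lemma is contained in \cite[Lemma 2.5, Propositions 2.8 and 2.14]{HeShVa}. We include its short proof.

\begin{lemma}\label{dictionary}
Let $V$ be a set of monomials of $A_d$, $d\geq1$, and let $C$ be the set of monomials of $S_d$ which are not of the form $u^*$ with $u\in V$.
\begin{enumerate}
\item If $V$ is the set of monomials of degree $d$ of a Borel-fixed ideal, then $C$ spans an ideal.
\item $V$ is strongly stable if and only if $C$ spans a strongly stable ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=X_{j_1}\cdots X_{j_d}$ with $j_1\le\dots\le j_d$, and put $j_0=1$. Then $Y_r$ divides $u^*$ exactly when $j_r>j_{r-1}$.

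(i): In this case $u^*/Y_r=v^*$, where $v$ is obtained from $u$ by lowering each of $j_r,\dots,j_d$ by one. We pass from $u$ to $v$ by replacing $X_j$ with $X_{j-1}$, successively for $j=j_r,j_r+1,\dots,n$. By (B1), each step preserves $V$. Hence the complement of $C$ is closed under taking divisors.

(ii): The set $V$ is strongly stable if and only if it is closed under lowering by one a single index $j_r$ with $j_r>j_{r-1}$. This move replaces $u^*$ with $u^*Y_{r+1}/Y_r$ if $r<d$, and with $u^*/Y_d$ if $r=d$. So $V$ is strongly stable if and only if $C$ is closed under multiplication by $Y_d$ and under the moves $w\mapsto wY_r/Y_{r+1}$. These conditions say that $C$ spans a strongly stable ideal.
\end{proof}

Thus $J^\sigma$ is well defined. Note that $(J^\sigma)_d$ depends only on $J_d$.

\begin{theorem}\label{sigma}
Let $J\subseteq J'$ be Borel-fixed ideals of $A$.
\begin{enumerate}
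\item\label{s1} $J^\sigma$ is a strongly stable ideal, and $J^\sigma=J$ if $J$ is strongly stable.
\item\label{s2} $J^\sigma\subseteq (J')^\sigma$.
\item\label{s3} For $1\le k\le n$ one has $(J^\sigma)_{[k]}=(J_{[k]})^\sigma$, and this ideal has the Hilbert function of $J_{[k]}$.
\item\label{s4} $(J^\sigma)^{\sat}=(J^{\sat})^\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{s1}: By (G1) and Lemma \ref{dictionary}, the monomials of $(J^\sigma)_d$ form a strongly stable set, and $J^\sigma=J$ if $J$ is strongly stable. In particular $A^\sigma=A$, so we may assume that $J$ is proper. To prove that $J^\sigma$ is an ideal, we first claim that, for $d\ge1$,
\begin{equation}\label{glue}
\bigl(J^{(d+1)}\bigr)_{n-1}\subseteq\bigl(J^{(d)}S_{d+1}\bigr)_{n-1}.
\end{equation}
Indeed, a monomial of degree $n-1$ outside $J^{(d)}S_{d+1}$ has the form $u^*Y_{d+1}^{\,n-m(u)}$ with $u\in J_d$. By \eqref{degree} it equals $(uX_n)^*$. Since $uX_n\in J$, it lies outside $J^{(d+1)}$, which proves the claim.

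By (G2) and (G3), it follows from \eqref{glue} that
\[
\Gin\bigl(J^{(d+1)}\bigr)_{n-1}\subseteq\bigl(\Gin(J^{(d)})S_{d+1}\bigr)_{n-1}.
\]
Now let $u\in(J^\sigma)_d$ be a monomial. Then $u^*\notin\Gin(J^{(d)})$, so the monomial $(uX_n)^*=u^*Y_{d+1}^{\,n-m(u)}$, of degree $n-1$, is not in the right-hand side. Hence it is not in the left-hand side, that is, $uX_n\in J^\sigma$. By strong stability in degree $d+1$, we get $uX_j\in J^\sigma$ for all $j$.

\eqref{s2}: We have $(J')^{(d)}\subseteq J^{(d)}$, and we apply (G2).

\eqref{s3}: The ideal $J_{[k]}$ is Borel-fixed in $A_{[k]}$. By \eqref{degree}, the monomials of degree $d$ of $A_{[k]}$ correspond to the monomials of $S_d$ of degree less than $k$. In these degrees $(J_{[k]})^{(d)}$ and $J^{(d)}$ agree, and by (G2) so do their generic initial ideals. This gives the equality. Moreover,
\[
\dim_\KK(J_{[k]})_d=\sum_{e<k}\dim_\QQ\bigl(S_d/J^{(d)}\bigr)_e ,
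\]
and the same formula holds for $J^\sigma$ with $\Gin(J^{(d)})$ in place of $J^{(d)}$. We conclude by (G1).

\eqref{s4}: If $n=1$ there is nothing to prove, so let $n\ge2$. The ideal $N=J^{\sat}$ is Borel-fixed, and $N=N_{[n-1]}A$ by (B2). By \eqref{s1} we have $(N^\sigma)_{[n-1]}A\subseteq N^\sigma$, and by \eqref{s3} both sides have the Hilbert function of $N$. Therefore they are equal, and $N^\sigma$ is saturated. By \eqref{s2} and \eqref{s3}, the ideal $N^\sigma$ contains $J^\sigma$ and agrees with it in all large degrees. Thus $N^\sigma=(J^\sigma)^{\sat}$.
\end{proof}

The proof of \eqref{s1} shows why we use generic initial ideals in $S_d$: the analogue of (G3) is false for lex-segment ideals.

\begin{corollary}\label{cohomology}
If $J$ is Borel-fixed, then $\Hilb H^i_\mm(A/J)=\Hilb H^i_\mm(A/J^\sigma)$ for all $i$.
\end{corollary}

\begin{proof}
We use induction on $n$, as in \cite[Section 1]{CaSb}. If $n=1$, then $J^\sigma=J$. Let $n\ge2$. For $i=0$ we have $H^0_\mm(A/J)=J^{\sat}/J$, and we apply Theorem \ref{sigma} \eqref{s3} and \eqref{s4}. For $i>0$, put $\widetilde J=(J^{\sat})_{[n-1]}$. Since $J^{\sat}=\widetilde JA$, the K\"unneth formula gives
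\[
\Hilb H^i_\mm(A/J)=\Hilb H^i_\mm(A/J^{\sat})=\Hilb H^{i-1}_{\mm_{[n-1]}}\bigl(A_{[n-1]}/\widetilde J\,\bigr)\cdot\sum_{j<0}t^j .
\]
The same formula holds for $J^\sigma$, with $((J^\sigma)^{\sat})_{[n-1]}$ in place of $\widetilde J$. By Theorem \ref{sigma}, this ideal is $(\widetilde J\,)^\sigma$, and the induction hypothesis applies.
\end{proof}

\subsection{Annihilator numbers and Betti numbers}
Let $I$ be a proper homogeneous ideal. For $0\le k\le n$ we put
\[
R_k=A/(I+(X_{k+1},\dots,X_n)),\qquad h^I_k(d)=\dim_\KK(R_k)_d .
\]
For $k,d\ge1$, the \emph{annihilator numbers} of $I$ are
\begin{equation}\label{alpha}
\alpha_{k,d}(I)=\dim_\KK(0:_{R_k}X_k)_{d-1}=h^I_k(d-1)-h^I_k(d)+h^I_{k-1}(d).
\end{equation}
If $I$ is monomial, $\alpha_{k,d}(I)$ is the number of monomials $u\in I_d$ with $m(u)=k$ and $u/X_k\notin I$. If $I$ is stable, these are its minimal generators of degree $d$ with $m(u)=k$. By Theorem \ref{sigma} \eqref{s3}, every proper Borel-fixed ideal $J$ satisfies
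\begin{equation}\label{samealpha}
h_k^J=h_k^{J^\sigma}\qquad\text{and}\qquad\alpha_{k,d}(J)=\alpha_{k,d}(J^\sigma)\qquad\text{for all }k,d.
\end{equation}

The following is a graded form of \cite[Corollary 1.2]{CoHeHi}.

\begin{lemma}\label{bound}
For all $i\ge0$ and $d\ge1$,
\[
\beta_{i,i+d}(I)\le\sum_{k=1}^n\binom{k-1}{i}\alpha_{k,d}(I),
\]
with equality if $I$ is stable.
\end{lemma}

\begin{proof}
Let $c_i(k)$ be the dimension of the Koszul homology $H_{i+1}(X_{k+1},\dots,X_n;A/I)$ in degree $i+d$. Then $c_i(n)=0$ and $c_i(0)=\beta_{i,i+d}(I)$. The long exact sequence for adjoining $X_k$ gives
\[
c_0(k-1)\le c_0(k)+\alpha_{k,d}(I),\qquad c_i(k-1)\le c_i(k)+c_{i-1}(k)\quad\text{for }i\ge1 .
\]
Hence $\sum_ic_i(0)s^i\le\sum_k\alpha_{k,d}(I)(1+s)^{k-1}$ coefficientwise. For stable ideals the equality is the Eliahou--Kervaire formula \cite{ElKe}.
\end{proof}

We shall compare strongly stable ideals by means of a computation which goes back to \cite{Bi} and \cite{Co}.

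\begin{lemma}\label{compare}
Let $L,L'$ be proper strongly stable ideals with the same Hilbert function, and assume that $h^L_k\le h^{L'}_k$ for all $k$. Then $\beta_{ij}(L)\le\beta_{ij}(L')$ for all $i,j$. If $\beta_i(L)=\beta_i(L')$ for some $i$, then $\beta_r(L)=\beta_r(L')$ for all $r\ge i$.
\end{lemma}

\begin{proof}
Let $\delta_k=h_k^{L'}-h_k^L\ge0$. Then $\delta_0=\delta_n=0$, and $\delta_k(0)=0$ for all $k$. By \eqref{alpha} and Lemma \ref{bound},
\[
\beta_{i,i+d}(L')-\beta_{i,i+d}(L)=\sum_{k=1}^{n-1}\left(\binom{k-1}{i}\delta_k(d-1)+\binom{k-1}{i-1}\delta_k(d)\right)\ge0 .
\]
Summing over $d$ gives $\beta_i(L')-\beta_i(L)=\sum_k\binom ki\sum_d\delta_k(d)$. If this is zero, then $\delta_k=0$ for all $k\ge i$, and the corresponding sum is zero for every $r\ge i$.
\end{proof}

\section{Properties of $\gin_*(-)$ and $\Gin_*(-)$}\label{properties}

From now on $I$ is a proper homogeneous ideal of $A$. A \emph{general restriction} of $I$ to $A_{[k]}$ is the image $\bar I$ of $gI$ in $A/(X_{k+1},\dots,X_n)\simeq A_{[k]}$, where $g$ is a general linear change of coordinates. We put $s^I_k=h_k^{gI}$. This is the Hilbert function of the quotient of $A/I$ by $n-k$ general linear forms, and the array $(s^I_k(d))$ is the \emph{sectional matrix} of $A/I$, cf. \cite{BiRo}, \cite{BiPaTo}.

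For the reverse lexicographic order, taking initial ideals commutes with adding $(X_{k+1},\dots,X_n)$ and with saturating by $X_n$. It follows that, in every characteristic,
\begin{equation}\label{revlex}
\Gin(\bar I)=\Gin(I)_{[k]}\qquad\text{and}\qquad\Gin(I^{\sat})=\Gin(I)^{\sat},
\end{equation}
see \cite{BaSt}, \cite[Section 2]{Gr} and \cite[Remark 2.12]{CaSb}. For an arbitrary order we only have $\ini_\tau(gI)+(X_{k+1},\dots,X_n)\subseteq\ini_\tau(gI+(X_{k+1},\dots,X_n))$. Together with \eqref{samealpha}, these facts give
\begin{equation}\label{sections}
s^I_k=h_k^{\Gin_*(I)}\le h_k^{\gin_*(I)}\qquad\text{for all }k.
\end{equation}

\begin{proposition}\label{PRO}
The following hold in every characteristic.
\begin{enumerate}
\item\label{p1} The ideal $\gin_*(I)$ is strongly stable and has the Hilbert function of $I$. If $\gin(I)$ is strongly stable, for instance if $\chara\KK=0$, then $\gin_*(I)=\gin(I)$.
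\item\label{p2} For all $i$ and $j$,
\[
\beta_{ij}(I)\le\beta_{ij}(\gin(I))\le\beta_{ij}(\gin_*(I))\qquad\text{and}\qquad\beta_{ij}(\Gin_*(I))\le\beta_{ij}(\gin_*(I)).
\]
\item\label{p3} For all $i$, one has coefficientwise
\[
\Hilb H^i_\mm(A/I)\le\Hilb H^i_\mm(A/\gin(I))=\Hilb H^i_\mm(A/\gin_*(I)).
\]
\item\label{p4} The ideals $I$ and $\Gin_*(I)$ have the same extremal Betti numbers, hence the same regularity and projective dimension.
\item\label{p5} The ring $A/I$ is sequentially Cohen--Macaulay if and only if its local cohomology modules have the same Hilbert functions as those of $A/\Gin_*(I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J=\gin(I)$. Part \eqref{p1} is Theorem \ref{sigma} \eqref{s1} and \eqref{s3}.

\eqref{p2}: Betti numbers do not decrease on passing to an initial ideal. By Lemma \ref{bound} and \eqref{samealpha},
\[
\beta_{i,i+d}(J)\le\sum_k\binom{k-1}{i}\alpha_{k,d}(J)=\sum_k\binom{k-1}{i}\alpha_{k,d}(J^\sigma)=\beta_{i,i+d}(J^\sigma).
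\]
The last inequality of the statement follows from \eqref{sections} and Lemma \ref{compare}.

\eqref{p3}: The inequality is proved in \cite{Sb}, and the equality is Corollary \ref{cohomology}.

\eqref{p4}: The ideals $I$ and $\Gin(I)$ have the same extremal Betti numbers \cite{BaChPo}. The positions and values of these numbers are determined by the Hilbert functions of local cohomology, see \cite{BaChPo}, \cite{Tr}. So the claim follows from \eqref{p3}.

\eqref{p5}: With $\Gin(I)$ in place of $\Gin_*(I)$, this is the criterion of Herzog and Sbarra \cite{HeSb}. We apply \eqref{p3} again.
\end{proof}

The last inequality in \eqref{p2} extends to all characteristics the theorem of Conca \cite[Theorem 5.1]{Co} that, in characteristic zero, $\Gin(I)$ has the smallest Betti numbers among the generic initial ideals of $I$.

\subsection{General restrictions}
For $\Gin_0$, the regularity of a general restriction is only bounded from below \cite[Theorem 2.20]{CaSb}. For $\Gin_*$ we have an equality, already at the level of ideals.

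\begin{theorem}[General restrictions and saturation]\label{restr}
Let $\bar I$ be a general restriction of $I$ to $A_{[k]}$. Then
\[
\Gin_*(\bar I)=\Gin_*(I)_{[k]}\qquad\text{and}\qquad\Gin_*(I^{\sat})=\Gin_*(I)^{\sat}.
\]
In particular, $\bar I$ and $\Gin_*(I)_{[k]}$ have the same Hilbert function and extremal Betti numbers, and for general linear forms $l_{k+1},\dots,l_n$
\[
\reg A/(I+(l_{k+1},\dots,l_n))=\reg A_{[k]}/\Gin_*(I)_{[k]} .
\]
\end{theorem}

\begin{proof}
Apply $\sigma$ to both identities in \eqref{revlex}, and use Theorem \ref{sigma} \eqref{s3} and \eqref{s4}. The remaining claims follow from Proposition \ref{PRO} \eqref{p1} and \eqref{p4}, applied to $\bar I$.
\end{proof}

\begin{remark}\label{optimal}
Consider any rule which assigns to each homogeneous ideal a strongly stable ideal with the same Hilbert function, and which commutes with general restrictions. The ideal $L$ assigned to $I$ then satisfies $h^L_k=s^I_k$ for all $k$. By \eqref{alpha}, \eqref{sections} and Lemma \ref{bound}, it has the graded Betti numbers of $\Gin_*(I)$.
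\end{remark}

\begin{example}\label{squares}
Let $\chara\KK=2$ and $I=(X_1^2,X_2^2,X_3^2)\subset\KK[X_1,X_2,X_3]$. This is the ideal used in \cite[Example 2.14]{CaSb}. It is Borel-fixed, so $\Gin(I)=I$.

In degree $2$, its monomials correspond to $1,Y_1,Y_1^2$. Hence $I^{(2)}=(Y_2,Y_1^3)$ and $\Gin(I^{(2)})=(Y_1,Y_2^3)$. The monomials outside this ideal are $1,Y_2,Y_2^2$, and they correspond to $X_1^2,X_1X_2,X_1X_3$. In degree $3$, the only monomial outside $I$ is $X_1X_2X_3$, which corresponds to $Y_2Y_3$. On passing to $\Gin(I^{(3)})$ it is replaced by $Y_1^2=(X_3^3)^*$. In higher degrees $I$ contains every monomial. Thus
\begin{align*}
\Gin_*(I)&=(X_1^2,\,X_1X_2,\,X_1X_3,\,X_2^3,\,X_2^2X_3,\,X_2X_3^2,\,X_3^4),\quad\text{whereas}\\
\Gin_0(I)&=(X_1^2,\,X_1X_2,\,X_2^2,\,X_1X_3^2,\,X_2X_3^2,\,X_3^4).
\end{align*}
A general restriction of $I$ to two variables is $(X_1^2,X_2^2)$, of regularity $3$. The ideal $\Gin_*(I)_{[2]}=(X_1^2,X_1X_2,X_2^3)$ has regularity $3$ as well, while $\Gin_0(I)_{[2]}$ has regularity $2$.
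\end{example}

\subsection{The Crystallization Principle}
The Gr\"obner basis step in the next proof is the one used in \cite[Theorems 2.7 and 2.8]{CaSb}.

\begin{theorem}[Crystallization Principle]\label{crys}
Assume that $I$ is generated in degrees less than $d$, and that $\gin_*(I)$ has no minimal generator of degree $d$. Then $\gin_*(I)$ is generated in degrees less than $d$.
\end{theorem}

\begin{proof}
We may assume that $I\ne0$, so that $d\ge2$. Let $J=\gin(I)=\ini_\tau(gI)$. By \eqref{samealpha}, $\alpha_{k,d}(J)=0$ for all $k$. In other words, $u/X_{m(u)}\in J$ for every monomial $u\in J_d$.

Let $P$ be the ideal generated by $J_{d-1}$. The last condition gives $P_d=J_d$. Applied to $u=vX_j$, where $v\in J_{d-1}$ is a monomial and $j<m(v)$, it also shows that $P$ is stable. Hence the first syzygies of $P$ are generated by linear ones \cite{ElKe}.

Choose a basis of $(gI)_{d-1}$ whose initial monomials are the monomials of $J_{d-1}$. The S-polynomials of the linear syzygies lie in $(gI)_d$, and they reduce to zero because $J_d=P_d$. By Buchberger's criterion, this basis is a Gr\"obner basis of the ideal it generates, which is $(gI)_{\ge d-1}$. Therefore $J_{\ge d-1}=P$.

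Since $P$ is stable and generated in degree $d-1$, every monomial $u\in J$ of degree $e\ge d$ satisfies $u/X_{m(u)}\in J$. Thus $\alpha_{k,e}(J^\sigma)=\alpha_{k,e}(J)=0$ for all $k$ and all $e\ge d$, and $J^\sigma$ has no minimal generator in these degrees.
\end{proof}

\subsection{Rigidity and component-wise linearity}
We shall use the following result of Conca, Herzog and Hibi \cite[Theorem 2.3]{CoHeHi}, which holds over any infinite field. For general $g$, if the equality
\begin{equation}\label{CHH}
\beta_r(I)=\sum_{k,d}\binom{k-1}{r}\alpha_{k,d}(gI)
\end{equation}
holds for $r=i$, then it holds for all $r\ge i$. From this they deduce the characteristic zero case of the next theorem \cite[Corollaries 2.4 and 2.7]{CoHeHi}.

\begin{theorem}[Rigidity]\label{rigid}
Let $L$ be either $\gin_*(I)$ or the lex-segment ideal with the Hilbert function of $I$. If $\beta_i(I)=\beta_i(L)$ for some $i$, then $\beta_r(I)=\beta_r(L)$ for all $r\ge i$.
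\end{theorem}

\begin{proof}
Let $G=\Gin_*(I)$. We have $h^G_k\le h^L_k$ for all $k$. In the first case this is \eqref{sections}. In the second case it is Bayer's lemma: among strongly stable sets of monomials of given degree and cardinality, the lex-segment has the fewest elements in $A_{[k]}$, see \cite[Lemma 2.1]{Mu}.

By Proposition \ref{PRO} \eqref{p2} and Lemma \ref{compare}, $\beta_i(I)\le\beta_i(G)\le\beta_i(L)$, so both inequalities are equalities. By Lemma \ref{compare}, $\beta_r(G)=\beta_r(L)$ for $r\ge i$. By \eqref{alpha} and \eqref{sections}, we have $\alpha_{k,d}(gI)=\alpha_{k,d}(G)$, so the right-hand side of \eqref{CHH} is $\beta_r(G)$. Hence $\beta_r(I)=\beta_r(G)$ for $r\ge i$.
\end{proof}

Let $I_{\langle d\rangle}$ be the ideal generated by $I_d$. Recall that $I$ is \emph{component-wise linear} if every non-zero $I_{\langle d\rangle}$ has regularity $d$. The criterion of \cite{ArHeHi}, extended to $\Gin_0$ in \cite[Theorem 2.10]{CaSb}, holds for $\Gin_*$ by the same method.

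\begin{corollary}
The ideal $I$ is component-wise linear if and only if $\beta_0(I)=\beta_0(\Gin_*(I))$. If $\beta_0(I)=\beta_0(\gin_*(I))$ for some monomial order, then $I$ is component-wise linear.
\end{corollary}

\begin{proof}
Let $G=\gin_*(I)$. The ideal $\gin_*(I_{\langle d\rangle})$ agrees with $G$ in degree $d$. So the number of its minimal generators of degree $d+1$ is
\[
\dim_\KK(A_1I_d)-\dim_\KK(A_1G_d)=\beta_{0,d+1}(G)-\beta_{0,d+1}(I).
\]
If $\beta_0(I)=\beta_0(G)$, all these numbers vanish. By Theorem \ref{crys}, each $\gin_*(I_{\langle d\rangle})$ is then generated in degree $d$, and $\reg I_{\langle d\rangle}\le d$ by Proposition \ref{PRO} \eqref{p2}. Conversely, if $I$ is component-wise linear and the order is reverse lexicographic, these numbers vanish by Proposition \ref{PRO} \eqref{p4}.
\end{proof}

\section{Applications and comparison with $\gin_0(-)$}\label{applications}

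\subsection{Results which do not depend on the field}
Sectional matrices have been studied in characteristic zero by reduction to strongly stable ideals, see \cite{BiRo}, \cite{BiPaTo}. This reduction is available over every field.

\begin{theorem}
Let $\KK$ and $\mathbb F$ be infinite fields. For every proper homogeneous ideal $I\subset A_\KK$ there is a strongly stable ideal $L\subset A_{\mathbb F}$ with the same sectional matrix and the same extremal Betti numbers as $I$, and with $\beta_{ij}(I)\le\beta_{ij}(L)$ for all $i,j$. In particular, the set of sectional matrices of homogeneous ideals in $n$ variables does not depend on the field.
\end{theorem}

\begin{proof}
Let $L$ be generated by the monomials of $\Gin_*(I)$. Since $\Gin(L)=L$, we have $s^L_k=h^L_k$, and this equals $s_k^I$ by \eqref{sections}. The Betti numbers of a strongly stable ideal do not depend on the field, so the other claims follow from Proposition \ref{PRO}.
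\end{proof}

Murai \cite[Section 5]{Mu} proved the next statement in characteristic zero.

\begin{corollary}
Fix a numerical function $H$ and integers $a\ge0$ and $b>0$. Let $\mathcal C_\KK$ be the set of proper homogeneous ideals of $A_\KK$ with Hilbert function $H$, projective dimension at most $a$ and regularity at most $b$. If $\mathcal C_\KK$ is not empty, it contains a strongly stable ideal $L$ such that $\beta_{ij}(I)\le\beta_{ij}(L)$ for all $I\in\mathcal C_\KK$ and all $i,j$.
\end{corollary}

\begin{proof}
If $I\in\mathcal C_\KK$, then $\Gin_*(I)_\QQ\in\mathcal C_\QQ$ by Proposition \ref{PRO}. By Murai's theorem, $\mathcal C_\QQ$ has an element with maximal graded Betti numbers. Replacing it with its generic initial ideal, we may assume that it is strongly stable. Let $L\in\mathcal C_\KK$ be generated by the same monomials. Then $\beta_{ij}(I)\le\beta_{ij}(\Gin_*(I))\le\beta_{ij}(L)$ for every $I\in\mathcal C_\KK$.
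\end{proof}

\subsection{The Betti numbers of zero-generic initial ideals}
Let $\chara\KK=p>0$ and $J=\gin(I)$. By definition, $\gin_0(I)$ has the same monomial generators as $\gin(J_\QQ)=\ini_\tau(gJ_\QQ)$, where $g$ may be taken to be a general Borel substitution. Such a substitution preserves the subring in the first $k$ variables. Hence $\gin_0(I)_{[k]}$ has, in each degree, at least the dimension of $J_{[k]}$. By \eqref{samealpha} and Lemma \ref{compare},
\[
\beta_{ij}(\gin_0(I))\le\beta_{ij}(\gin_*(I))\qquad\text{for all }i,j,
\]
and Example \ref{squares} shows that the inequality can be strict. So the question in \cite[Remark 2.3]{CaSb} asks for a sharper bound than ours, given by an ideal which does not commute with restrictions. We can answer it only in the following range.

\begin{proposition}\label{lowdegree}
Let $\chara\KK=p>0$, and assume that $j\le5p$ or $i\ge n-2$. Then $\beta_{ij}(J)=\beta_{ij}(J_\QQ)$ for every Borel-fixed ideal $J$. Consequently $\beta_{ij}(I)\le\beta_{ij}(\gin_0(I))$ for every homogeneous ideal $I$.
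\end{proposition}

\begin{proof}
The second claim follows from the first, since for $J=\gin(I)$ we get $\beta_{ij}(I)\le\beta_{ij}(J)=\beta_{ij}(J_\QQ)\le\beta_{ij}(\gin(J_\QQ))$.

For a non-zero $a\in\mathbb N^n$, consider the simplicial complex
\[
\Delta_a=\{F\subseteq\supp a : X^a/X_F\in J\},\qquad\text{where } X_F=\prod_{f\in F}X_f .
\]
Then $\beta_{i,a}(J)=\dim_\KK\widetilde H_{i-1}(\Delta_a;\KK)$ by \cite[Theorem 1.34]{MiSt}. It is therefore enough to show that $\widetilde H_{i-1}(\Delta_a;\ZZ)$ and $\widetilde H_{i-2}(\Delta_a;\ZZ)$ are torsion-free when $|a|=j$.

For $i\ge n-2$ this is a known fact about all complexes on $n$ vertices. Indeed, by Alexander duality, $\widetilde H_r$ with $r\ge n-4$ is isomorphic to an integral cohomology group of degree at most $1$, and such groups are torsion-free.

Now let $|a|\le5p$. Let $s$ be the largest index with $p\nmid a_s$ or, if there is none, the smallest element of $\supp a$. In both cases the set $Z=\{f\in\supp a: f>s\}$ has at most four elements. The faces $F$ with $F\cup\{s\}\in\Delta_a$ span an acyclic subcomplex of the augmented chain complex of $\Delta_a$. The quotient has as a basis the faces $F\in\Delta_a$ with $F\cup\{s\}\notin\Delta_a$.

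Suppose that such a face $F$ contains an element $f<s$. Then we are in the first case, and the exponent of $X_s$ in $X^a/X_F$ is $a_s$, which is prime to $p$. By (B1), $(F\setminus\{f\})\cup\{s\}\in\Delta_a$, so $F\setminus\{f\}$ is zero in the quotient. Thus the differential of the quotient removes only vertices of $Z$, and the quotient splits as a direct sum according to the set $F\setminus Z$.

Up to sign, the matrices of each summand are submatrices of the boundary matrices of a tetrahedron. These are totally unimodular: up to transposing and changing the signs of rows and columns, each one is a single row of ones or the incidence matrix of a directed graph. Hence all the homology groups are torsion-free.
\end{proof}

For $p=2$, the bound $5p$ in the first claim is sharp. The following counterexample to Pardue's conjecture on Betti numbers is generated in degree $8$. For comparison, the one in \cite[Example 2.15]{HeShVa}, derived from \cite{CaKu}, is generated in degree $2726$.

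\begin{example}
Let $\chara\KK=2$, $n=6$ and $a=(1,2,2,2,2,2)$. For a $3$-subset $F$ of $\{1,\dots,6\}$, write $X^a/X_F=v_Fw_F^2$ with $v_F$ and $w_F$ squarefree. The degrees of $v_F$ and $w_F$ are $4$ and $2$ if $1\notin F$, and they are $2$ and $3$ if $1\in F$. Let $B(v)$ be the smallest strongly stable ideal containing $v$, and let $\Gamma$ be the six-vertex triangulation of the real projective plane. The ideal
\[
J=\sum_{F\text{ facet of }\Gamma}B(v_F)\,B(w_F)^{[2]},
\]
where $[2]$ denotes the Frobenius power, is Borel-fixed and generated in degree $8$.

We claim that the triangles of $\Delta_a$ are exactly those of $\Gamma$. Suppose that $X^a/X_E=vw^2$, where $|E|=3$ and $v,w$ are minimal generators of $B(v_F),B(w_F)$ for a facet $F$. Then $w$ divides $w_E$. If $1\notin F$, then $X_1$ divides $v$, so $1\notin E$. If $1\in F$, then $\deg w=3$, so $1\in E$. In both cases $w=w_E$, $v=v_E$ and $v_Ew_E=v_Fw_F$. Each move $X_j\mapsto X_i$ with $i<j$ lowers the sum of the indices of a monomial. Therefore $w_E=w_F$ and $E=F$, as claimed.

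Since $|a|=11$, the complex $\Delta_a$ has no larger faces. Hence $\beta_{3,a}(J)=1$ and $\beta_{3,a}(J_\QQ)=0$. In every other multidegree the Betti number of $J$ is at least that of $J_\QQ$, and so $\beta_{3,11}(J)>\beta_{3,11}(J_\QQ)$.
\end{example}

\begin{thebibliography}{HeShVa}

\bibitem[ArHeHi]{ArHeHi} A. Aramova, J. Herzog, T. Hibi, \emph{Ideals with stable Betti numbers}, Adv. Math. 152 (2000), 72--77.

\bibitem[BaChPo]{BaChPo} D. Bayer, H. Charalambous, S. Popescu, \emph{Extremal Betti numbers and applications to monomial ideals}, J. Algebra 221 (1999), 497--512.

\bibitem[BaSt]{BaSt} D. Bayer, M. Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. 87 (1987), 1--11.

\bibitem[Bi]{Bi} A. M. Bigatti, \emph{Upper bounds for the Betti numbers of a given Hilbert function}, Comm. Algebra 21 (1993), 2317--2334.

\bibitem[BiPaTo]{BiPaTo} A. M. Bigatti, E. Palezzato, M. Torielli, \emph{Extremal behavior in sectional matrices}, J. Algebra Appl. 18 (2019), 1950041.

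\bibitem[BiRo]{BiRo} A. M. Bigatti, L. Robbiano, \emph{Borel sets and sectional matrices}, Ann. Comb. 1 (1997), 197--213.

\bibitem[CaKu]{CaKu} G. Caviglia, M. Kummini, \emph{Betti tables of $p$-Borel-fixed ideals}, arXiv:1212.2201.

\bibitem[CaLiMe]{CaLiMe} G. Caviglia, Y. Liang, C. Meng, \emph{Explicit Stillman bounds for all degrees}, arXiv:2507.19617.

\bibitem[CaSb]{CaSb} G. Caviglia, E. Sbarra, \emph{Zero-generic initial ideals}, arXiv:1303.5373. Numbering refers to the version of March 2013.

\bibitem[Co]{Co} A. Conca, \emph{Koszul homology and extremal properties of Gin and Lex}, Trans. Amer. Math. Soc. 356 (2004), 2945--2961.

\bibitem[CoHeHi]{CoHeHi} A. Conca, J. Herzog, T. Hibi, \emph{Rigid resolutions and big Betti numbers}, Comment. Math. Helv. 79 (2004), 826--839.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

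\bibitem[ElKe]{ElKe} S. Eliahou, M. Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra 129 (1990), 1--25.

\bibitem[Gr]{Gr} M. Green, \emph{Generic initial ideals}, in: Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 119--186.

\bibitem[HeSb]{HeSb} J. Herzog, E. Sbarra, \emph{Sequentially Cohen--Macaulay modules and local cohomology}, in: Algebra, Arithmetic and Geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 327--340.

\bibitem[HeShVa]{HeShVa} J. Herzog, L. Sharifan, M. Varbaro, \emph{An intriguing ring structure on the set of $d$-forms}, arXiv:1308.6237.

\bibitem[MiSt]{MiSt} E. Miller, B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[Mu]{Mu} S. Murai, \emph{Hilbert functions of $d$-regular ideals}, J. Algebra 317 (2007), 658--690.

\bibitem[Pa]{Pa} K. Pardue, \emph{Deformation classes of graded modules and maximal Betti numbers}, Illinois J. Math. 40 (1996), 564--585.

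\bibitem[Sb]{Sb} E. Sbarra, \emph{Upper bounds for local cohomology for rings with given Hilbert function}, Comm. Algebra 29 (2001), 5383--5409.

\bibitem[Tr]{Tr} N. V. Trung, \emph{Gr\"obner bases, local cohomology and reduction number}, Proc. Amer. Math. Soc. 129 (2001), 9--18.

\end{thebibliography}

\end{document}
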